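\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Nonzero differentials of the HKR spectral sequence]
{The nonzero differentials of the Hochschild--Kostant--Rosenberg spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which differentials of the Hochschild--Kostant--Rosenberg spectral sequence of a smooth proper variety in characteristic $p$ can be nonzero. The differential leaving $H^s(X,\Omega^t)$ on page $r$ is nonzero for some $X$ of dimension $n$ if and only if $r\equiv 1\pmod{p-1}$, $0\leq s\leq n-r$ and $1\leq t\leq n-r$. In particular, there is no page on which the spectral sequence degenerates for all $X$. The examples are projective and lift to the Witt vectors, and their differentials are computed from products of Atiyah classes of line bundles.
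\end{abstract}

\maketitle

\section{Hochschild homology and the HKR spectral sequence}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be a smooth $k$-variety of dimension $n$. Varieties are connected. We denote by $\cH$ the sheafified Hochschild chain complex of $\cO_X$ over $k$, placed in degrees $\leq 0$. The shuffle product makes it a sheaf of commutative dg-algebras. Its hypercohomology $\HH_j(X)=\bH^{-j}(X,\cH)$ is the Hochschild homology of $X$, and agrees with that of the category of perfect complexes on $X$~\cite{Keller}.

By the theorem of Hochschild, Kostant and Rosenberg~\cite{HKR}, the cohomology sheaves of $\cH$ form the algebra of differential forms. Hence the canonical truncations $F^t\subset\cH$ in degrees $\leq -t$ form a multiplicative filtration with $F^t/F^{t+1}\simeq\Omega^t[t]$, and $F^t$ is acyclic for $t>n$. The exact sequences
\begin{equation}\label{eq:couple}
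\bH^j(X,F^{t+1})\xrightarrow{\tau}\bH^j(X,F^t)\xrightarrow{\sigma}
H^{j+t}(X,\Omega^t)\xrightarrow{\delta}\bH^{j+1}(X,F^{t+1})\xrightarrow{\tau}\cdots
\end{equation}
define the \emph{HKR spectral sequence}
\[
E_2^{s,t}=H^s(X,\Omega^t)\Longrightarrow\HH_{t-s}(X),
\qquad d_r^{s,t}\colon E_r^{s,t}\to E_r^{s+r,\,t+r-1}\quad(r\geq2).
\]
A class $u$ survives to page $r$ if and only if $\delta u=\tau^{r-2}\xi$ for some $\xi$, and then $\sigma\xi$ represents $d_ru$. The spectral sequence is functorial in $X$ and multiplicative. The product on $E_2$ is the cup product, up to sign.

\begin{example}\label{ex:abelian}
On a curve, all differentials vanish for reasons of degree. By the K\"unneth formula and multiplicativity, they also vanish on a product of curves.
\end{example}

\begin{example}
The spectral sequence degenerates at $E_2$ if $n<p$, by Yekutieli~\cite{Yekutieli}, and if $X$ is proper and $n=p$, by Antieau--Vezzosi~\cite{AV}.
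\end{example}

The first smooth projective varieties for which it does not degenerate were found by Antieau, Bhatt and Mathew~\cite{ABM}. They approximate the stack $B\mu_p$, have dimension $2p$, and satisfy $d_p^{0,1}\neq0$. Mundinger~\cite{Mundinger} then proved that $d_r=0$ for $r<p$. For $X$ liftable to $W_2(k)$, he expressed $d_p$ in terms of a Bockstein map and a $p$-th power operation for the Atiyah class.

These results leave open which later pages can carry a nonzero differential, in which bidegrees, and in which dimensions. Replacing $\mu_p$ by $\mu_{p^e}$ in the method of~\cite{ABM} points to the pages $r=p^e$, in dimension $2r$. For the Hodge-to-de Rham spectral sequence, the question of arbitrarily late differentials was recently treated by Cheng~\cite{Cheng}. Theorem~\ref{thm:main} below gives the complete answer for the HKR spectral sequence.

Two restrictions follow from standard properties of the Hochschild complex. The first is observed in~\cite{AV}. The second is the usual argument with Adams operations.

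\begin{lemma}\label{lem:adams}
If $d_r^{s,t}\neq0$, then $t\geq1$ and $r\equiv1\pmod{p-1}$.
\end{lemma}

\begin{proof}
For a commutative algebra, the Hochschild differential from $1$-chains to $0$-chains is zero. Thus $\cH=\cO_X\oplus F^1$ as complexes, and $H^s(X,\cO_X)$ consists of permanent cycles.

For $\ell\geq1$, the $\ell$-th convolution power of the identity is a natural endomorphism of the Hochschild complex of a commutative algebra~\cite[\S4.5]{Loday}. It is given by integral combinations of permutations, so it is defined in every characteristic. It acts on $\Omega^t$ as multiplication by $\ell^t$. Therefore $(\ell^{t+r-1}-\ell^t)\,d_r^{s,t}=0$. Now take for $\ell$ a primitive root modulo $p$.
\end{proof}

\section{Atiyah class and Euler class of a line bundle}

The Atiyah class~\cite{Atiyah} of a line bundle $L$ on $X$ is the obstruction to the existence of a connection on $L$. Up to a sign convention, it is the image $c_1(L)$ of $L$ under
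\[ \dlog\colon H^1(X,\cO_X^\times)\to H^1(X,\Omega^1). \]
It vanishes on $p$-th powers. We will use a lift of it which need not vanish on them.

The Dennis trace provides a Chern character $\ch\colon K_0(X)\to\HH_0(X)$. It is a ring homomorphism, and it commutes with the maps induced by dg-functors between categories of perfect complexes; see~\cite{BGT,Keller} and~\cite[Chapter~8]{Loday}. For a line bundle, $\ch(L)$ has component $1$ in $H^0(X,\cO_X)$ and next component $c_1(L)$, because the trace of a unit $g$ is $\dlog g$. Since $\cH=\cO_X\oplus F^1$, there is a unique class $e(L)\in\bH^0(X,F^1)$ with
\[ \ch(L)=1+\tau e(L). \]
We call it the \emph{Euler class} of $L$. It is functorial in $X$, and $\sigma e(L)=c_1(L)$.

We compute in the commutative ring $\bigoplus_{t\geq0}\bH^0(X,F^t)$, in which $\sigma$ is multiplicative and $\tau(uv)=(\tau u)v$ when $u$ has degree $t\geq1$.

\begin{lemma}\label{lem:power}
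If $Q$ is a power of $p$, then $e(L^{Q})=\tau^{Q-1}e(L)^Q$. In particular, $e(L^Q)=0$ if $Q>n$.
\end{lemma}

\begin{proof}
We have $\ch(L^Q)=(1+\tau e(L))^Q=1+\tau^Qe(L)^Q$, and $\tau$ is injective on $\bH^0(X,F^1)$. If $Q>n$, then $e(L)^Q$ lies in $\bH^0(X,F^Q)=0$.
\end{proof}

The Chern character also yields a third restriction on the differentials. It is a form of the duality argument of~\cite{AV}.

\begin{lemma}\label{lem:top}
If $X$ is proper, every differential with target $E_r^{s,n}$ is zero. In particular, $E_r^{n,n}=H^n(X,\Omega^n)$ for all $r$.
\end{lemma}

\begin{proof}
Let $x$ be a closed point. The functor $R\Gamma$ induces a map $\HH_0(X)\to k$ sending $\ch(\cO_x)$ to $1$, so $\ch(\cO_x)\neq0$. This class vanishes on $X\setminus\{x\}$, so it comes from $\bH^0_x(X,\cH)$. Since $H^t_x(X,\Omega^t)=0$ for $t<n$, it comes from $\bH^0(X,F^n)$. Hence $E_\infty^{n,n}\neq0$. As $H^n(X,\Omega^n)$ is one-dimensional, no nonzero element of it is a boundary.

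Now let $0\neq u\in H^s(X,\Omega^n)$. By Serre duality, $uv\neq0$ for some $v\in H^{n-s}(X,\cO_X)$. Since $v$ is a permanent cycle and $uv$ is not a boundary, $u$ is not a boundary.
\end{proof}

Suppose now that $L^p$ is trivialized. If $\ell_\alpha$ are local generators of $L$, then $g_\alpha=\ell_\alpha^p$ are units whose ratios are $p$-th powers. The forms $\dlog g_\alpha$ therefore glue to a form
\[ a(L)\in H^0(X,\Omega^1). \]
If $X$ is proper, $a(L)$ does not depend on the trivialization. If $a(L)=0$, then $L$ is trivial: indeed $g_\alpha=h_\alpha^p$ for units $h_\alpha$, and the sections $\ell_\alpha/h_\alpha$ glue.

The next proposition is a filtered version of the computation of $d_p$ on $B\mu_p$ in~\cite{ABM}.

\begin{proposition}\label{prop:delta}
Let $X$ be projective and let $L^p$ be trivial. Then, for some $\lambda\in k^\times$,
\[ \delta a(L)=\lambda\,\tau^{p-2}e(L)^p\quad\text{in }\bH^0(X,F^2). \]
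\end{proposition}

\begin{proof}
Writing $L$ as a ratio of very ample line bundles, we see that it is the pullback of $M=\cO(1,-1)$ under a morphism $X\to\Pi=\PP^d\times\PP^d$ with $d\geq p$. The trivialization of $L^p$ lifts this morphism to the $\Gm$-torsor $\pi\colon U\to\Pi$ of trivializations of $M^p$. By functoriality, it suffices to prove the formula for $\pi^*M$ on $U$. Put $a=a(\pi^*M)$ and $e=e(\pi^*M)$.

The form $a$ generates $\Omega^1_{U/\Pi}$, so $\Omega^1_U=\pi^*\Omega^1_\Pi\oplus\cO_U\,a$. Also $\pi_*\cO_U=\bigoplus_{j\in\ZZ}M^{pj}$. We have $H^0(\Pi,\Omega^1\otimes M^j)=0$ for all $j$, and $H^0(\Pi,M^j)=0$ for $j\neq0$. Hence $H^0(U,\Omega^1)=k\,a$. Moreover $\Omega_\Pi^p$ is a direct summand of $\pi_*\Omega^p_U$, so $\sigma(e^p)=\pi^*c_1(M)^p\neq0$.

By Lemma~\ref{lem:power}, $\tau^{p-1}e^p=e(\cO_U)=0$. By~\eqref{eq:couple}, $\tau^{p-2}e^p$ is therefore a scalar multiple of $\delta a$. It remains to see that $\tau^{p-2}e^p\neq0$. If it were zero, $\sigma(e^p)$ would be zero in $E_p$. But $E_p=E_2$ by Lemma~\ref{lem:adams}.
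\end{proof}

\section{Atiyah classes of a chain of line bundles}

By Proposition~\ref{prop:delta}, the form $a(L)$ survives past page $p$ as soon as $e(L)^p$ is divisible by $\tau$. By Lemma~\ref{lem:power}, such divisibility comes from $p$-th roots of $L$. A global root moves the differential all the way to page $p^2$. To reach every admissible page, we take roots only on open subsets.

\begin{definition}\label{def:chain}
Let $X$ be smooth of dimension $n\geq2$, and let $\kappa_2,\dots,\kappa_n\in\{1,p\}$. A \emph{chain of type} $(\kappa_2,\dots,\kappa_n)$ on $X$ consists of line bundles $L_1,\dots,L_n$ on $X$ and an open cover $X=W_1\cup\dots\cup W_n$ with the following properties, where $V_i=W_1\cup\dots\cup W_i$.
\begin{enumerate}
\item $L_n^p$ is trivial.
\item For $2\leq i\leq n$, the bundles $L_i$ and $L_{i-1}^{\kappa_i}$ are isomorphic on $V_{i-1}$.
\item For some power $Q>n$ of $p$ and all $2\leq i\leq n$, the restriction $L_i|_{W_i}$ is the $Q$-th power of a line bundle.
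\end{enumerate}
\end{definition}

Given a chain, we write $e_i=e(L_i)$ and $\xi_i=e_ie_{i+1}\cdots e_n$.

\begin{lemma}\label{lem:step}
For $2\leq i\leq n$ and $j\geq1$,
\[ \xi_i\,e_i^{\,j}=\tau^{j(\kappa_i-1)}\,\xi_{i-1}\,e_{i-1}^{\,j\kappa_i-1}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:power}, $e_l$ vanishes on $W_l$ for $l\geq i$, and $e_i-\tau^{\kappa_i-1}e_{i-1}^{\kappa_i}$ vanishes on $V_{i-1}$. Each of these classes lifts to hypercohomology with support in the complement of the corresponding open set. The complements have empty intersection, so the product of the classes is zero:
\[ \xi_i\,e_i=\xi_i\,\tau^{\kappa_i-1}e_{i-1}^{\kappa_i}. \]
Apply this identity $j$ times and use $\xi_ie_{i-1}=\xi_{i-1}$.
\end{proof}

\begin{example}
Let $p=2$ and $n=4$, and consider a chain of type $(1,1,2)$. Then $e_4^2=\tau e_4e_3^2=\tau e_4e_3e_2$. If $X$ is projective, it follows that $d_2a(L_4)=0$, and that $d_3a(L_4)$ is represented by a multiple of $c_1(L_2)c_1(L_3)c_1(L_4)$.
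\end{example}

\begin{proposition}\label{prop:dr}
Let $r\geq2$ with $r\equiv1\pmod{p-1}$, let $n=r+1$, and put
\begin{equation}\label{eq:type}
\kappa_i=\begin{cases}p&\text{if $i>3$ and $i\equiv3\pmod{p-1}$},\\ 1&\text{otherwise}.\end{cases}
\end{equation}
Let $X$ be a smooth projective $n$-fold with a chain of this type. Then $a(L_n)$ survives to page $r$, and $d_ra(L_n)$ is represented by $\lambda\,c_1(L_2)\cdots c_1(L_n)$ for some $\lambda\in k^\times$.
\end{proposition}

\begin{proof}
Put $j_2=0$. For $3\leq i\leq n$, let $j_i\in\{1,\dots,p-1\}$ be congruent to $i-2$ modulo $p-1$. Then $j_n=p-1$, and $j_{i-1}=j_i\kappa_i-1$ for $3\leq i\leq n$. By Lemma~\ref{lem:step}, $\xi_ie_i^{j_i}$ is a power of $\tau$ applied to $\xi_{i-1}e_{i-1}^{j_{i-1}}$.

The first of these classes is $\xi_ne_n^{p-1}=e_n^p\in\bH^0(X,F^p)$, and the last is $\xi_2\in\bH^0(X,F^r)$. Hence $e_n^p=\tau^{r-p}\xi_2$. Proposition~\ref{prop:delta} gives $\delta a(L_n)=\lambda\tau^{r-2}\xi_2$, and $\sigma\xi_2=c_1(L_2)\cdots c_1(L_n)$.
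\end{proof}

\section{Atiyah classes and higher differentials}

Let $X$ be smooth and proper of dimension $n$, and suppose that $d_r^{s,t}\neq0$. We have found the following restrictions.
\begin{enumerate}
\item The source and target are nonzero, so $0\leq s\leq n-r$.
\item By Lemma~\ref{lem:adams}, $t\geq1$ and $r\equiv1\pmod{p-1}$.
\item By Lemma~\ref{lem:top}, $t+r-1\leq n-1$.
\end{enumerate}
Our main result is that there are no others.

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed of characteristic $p>0$, and let $n,r,s,t$ be integers with $r\geq2$. There is a smooth proper $k$-variety of dimension $n$ whose HKR spectral sequence has $d_r^{s,t}\neq0$ if and only if
\[ r\equiv1\pmod{p-1},\qquad 0\leq s\leq n-r,\qquad 1\leq t\leq n-r. \]
For each such $r$ and each $n\geq r+1$, a single variety realizes all these pairs $(s,t)$. It can be chosen projective and liftable to $W(k)$.
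\end{theorem}

In view of Proposition~\ref{prop:dr}, we need a chain for which $c_1(L_2)\cdots c_1(L_n)$ is nonzero, and remains so up to page $r$. This class has total degree $2n-2$. The weak Lefschetz theorem used in~\cite{ABM} reaches only total degree $n$, so we will instead identify the class with that of an explicit curve. The construction combines two classical devices: a hypersurface avoiding the fixed points of a group action, as in Godeaux--Serre varieties~\cite{Serre}, and a twist by translations of an elliptic curve, as in Igusa's surface~\cite{Igusa}.

Fix $n\geq2$ and $\kappa_2,\dots,\kappa_n\in\{1,p\}$. Put $b_1=1$, $b_i=\kappa_ib_{i-1}$ and $q=pb_n$. Choose a power $Q$ of $p$ with $Q>n$ and $Q\geq q$, and put
\[ w_0=1,\qquad w_i=Q^{2i-2}\quad(1\leq i\leq n),\qquad N=Q^{2n}. \]
Let $E$ be an ordinary elliptic curve, and fix an embedding $\mu_N\subset E$. The group $G=\Gm\times\mu_q\times\mu_N$ has character group $\ZZ\times\ZZ/q\times\ZZ/N$. Let it act on $E$ by translation through $\mu_N$, and on $\bA^{n+1}$ so that the coordinates have weights
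\[ \deg x_0=(1,0,1),\qquad \deg x_i=(w_i,b_i,0)\quad(1\leq i\leq n). \]
Consider the normal projective toric varieties
\[ P=\Proj k[x_0,\dots,x_n]^{\mu_q},\qquad
\overline P=P/\mu_N=\Proj k[x_0,\dots,x_n]^{\mu_q\times\mu_N}, \]
where the gradings are given by the $w_i$. Put $Y=(P\times E)/\mu_N$, and let $f\colon Y\to E/\mu_N$ be the projection. For $0\leq l<j\leq n$, let $U_{lj}\subset Y$ be the open set where $x_lx_j\neq0$, and put
\[ W_j=\bigcup_{l<j}U_{lj},\qquad V_i=W_1\cup\dots\cup W_i. \]
Thus $V_i$ is the set where at least two of $x_0,\dots,x_i$ are nonzero.

The variety $Y$ is the quotient of $(\bA^{n+1}\setminus\{0\})\times E$ by $G$. For a character $\chi$ of $G$, let $\cO(\chi)$ be the sheaf on $Y$ of semi-invariant functions of weight $\chi$. We use the characters $\chi_i=(0,b_i,0)$ for $i\geq1$ and $\beta_i=(w_i/Q,0,0)$ for $i\geq2$.

\begin{lemma}\label{lem:bundles}
The sheaves $L_i=\cO(\chi_i)$ and $B_i=\cO(\beta_i)$ are invertible on $V_i$. Moreover:
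\begin{enumerate}
\item $L_n^p$ is trivial on $V_n$;
\item for $i\geq2$, we have $L_i\cong L_{i-1}^{\kappa_i}$ on $V_{i-1}$;
\item for $i\geq2$, the coordinate $x_i$ is a section of $L_i\otimes B_i^Q$ on $V_i$ with zero set $V_i\setminus W_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $\chi$ \emph{free} on an open set $U\subset Y$ if, locally over $U$, there is an invertible semi-invariant of weight $\chi$. The characters that are free on $U$ form a group, and $\chi\mapsto\cO(\chi)|_U$ is a homomorphism from this group to $\Pic(U)$. Since $E\to E/\mu_N$ is a $\mu_N$-torsor, the characters $(0,0,*)$ are free on $Y$.

Let $l<j\leq i$. Over $U_{lj}$, the monomial $x_jx_l^{-w_j/w_l}$ is invertible of weight $(0,b_j,*)$. Indeed, either $l=0$ and $x_l$ is $\mu_q$-invariant, or $w_j/w_l$ is divisible by $q$. So $\chi_j$ is free on $U_{lj}$, and so is its multiple $\chi_i$. For the same reason, when $i\geq2$, the invertible monomial $x_l^{w_i/(Qw_l)}$ has weight $(w_i/Q,0,*)$. So $\beta_i$ is free on $U_{lj}$.

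These sets $U_{lj}$ cover $V_i$. The three assertions now follow from the relations $p\chi_n=0$, $\chi_i=\kappa_i\chi_{i-1}$ and $\deg x_i=\chi_i+Q\beta_i$.
\end{proof}

Choose a smooth projective toric variety $\widetilde P$ with a birational toric morphism $\widetilde P\to P$ that is an isomorphism over the smooth locus of $P$. It is obtained by subdividing the fan~\cite[Theorem~11.1.9]{CLS}, independently of the ground field. The group $\mu_N$ acts on $\widetilde P$ through the torus, and freely on $E$. Hence
\[ \widetilde Y=(\widetilde P\times E)/\mu_N \]
is a smooth projective variety of dimension $n+1$. It maps to $Y$, and we denote by $\rho\colon\widetilde Y\to\overline P$ the other natural map. It is partitioned into the smooth locally closed \emph{strata} $(O\times E)/\mu_N$, where $O$ runs over the torus orbits of $\widetilde P$.

The monomials $x_i^{N/w_i}$ are $(\mu_q\times\mu_N)$-invariant of degree $N$ and have no common zero. So $\cO(N)$ is an ample line bundle on $\overline P$. Choose a large integer $m$ \emph{prime to $p$} such that the invariant polynomials of degree $mN$ embed $\overline P$ in a projective space. Let $\varphi$ be a general such polynomial, and let
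\[ X=\rho^{-1}(\{\varphi=0\})\subset\widetilde Y \]
be the scheme-theoretic inverse image of its zero locus.

\begin{lemma}\label{lem:smooth}
The scheme $X$ is smooth of pure dimension $n$ and is transverse to every stratum. Its image in $Y$ lies in $V_n$.
\end{lemma}

\begin{proof}
By Bertini's theorem, the hyperplane section $\{\varphi=0\}$ is transverse to every torus orbit of $\overline P$. In particular it avoids the fixed points, which gives the last assertion.

Let $O$ be an orbit of $\widetilde P$, and let $O'\subset P$ and $\overline O=O'/\mu_N\subset\overline P$ be its images. It suffices to show that both maps
\[ (O\times E)/\mu_N\longrightarrow(O'\times E)/\mu_N\longrightarrow\overline O \]
are smooth. The equation of $X$ then has nonzero differential along the stratum at each of its zeros.

We regard the orbits as tori. The character lattice of $O'$ is saturated in that of $O$, so $O\to O'$ is smooth. The first map is therefore smooth, by flat descent. The second is a surjective homomorphism of smooth algebraic groups. Its scheme-theoretic kernel is $E/K$, where $K$ is the kernel of $\mu_N\to O'$. This is an elliptic curve, so the second map is smooth too.
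\end{proof}

From now on, $W_i$, $V_i$, $L_i$, $B_i$ and $f$ denote the pullbacks to $X$. Thus $V_n=X$. Since $X$ is smooth, each $L_i$ extends from $V_i$ to a line bundle on $X$; we fix such extensions. By Lemma~\ref{lem:bundles}, they form a chain of type $(\kappa_2,\dots,\kappa_n)$. Let $y\in H^1(X,\cO_X)$ be the pullback under $f$ of a nonzero element of $H^1(E/\mu_N,\cO)$.

\begin{lemma}\label{lem:curve}
The closed set $C=X\setminus(W_2\cup\dots\cup W_n)$ is a smooth curve contained in $V_1$, along which the sections $x_2,\dots,x_n$ vanish transversally. Moreover,
\[ \int_C y\cdot a(L_n)\neq0. \]
\end{lemma}

\begin{proof}
Put $z=x_1/x_0$. The open set $\{x_0x_1\neq0\}$ of $P$ is $\Gm\times\bA^{n-1}$, with coordinates $z^q$ and $z^{-b_i}x_i/x_0^{w_i}$ for $2\leq i\leq n$. Hence $\widetilde Y\to Y$ is an isomorphism over $U_{01}$, and there $x_2,\dots,x_n$ cut out transversally the stratum
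\[ S=(\Gm\times E)/(\mu_q\times\mu_N),\qquad
(\zeta,\eta)\cdot(z,v)=(\zeta\eta^{-1}z,\,v+\eta). \]
Every point of $X$ has at least two nonzero coordinates, so $C=X\cap S$. The first assertion follows from Lemma~\ref{lem:smooth}.

The polynomial $\varphi(x_0,x_1,0,\dots,0)$ is a general form of degree $m$ in $x_0^N$ and $x_1^N$. Hence $C$ is the disjoint union of $m$ curves of the form
\[ C_c=(c\mu_N\times E)/(\mu_q\times\mu_N),\qquad c\in k^\times. \]
Regarding $z/c\in\mu_N$ as a point of $E$, the map $(z,v)\mapsto v+z/c$ identifies $C_c$ with $E/\mu_q$. Under this identification, $f$ becomes the isogeny $E/\mu_q\to E/\mu_N$. The bundle $L_n$ becomes the sheaf of functions on $E$ of $\mu_q$-weight $b_n=q/p$. These data do not depend on $c$, so all $m$ components contribute equally to the integral.

The bundle $L_n|_{C_c}$ is nontrivial, since $b_n\neq0$ in $\ZZ/q$ and all regular functions on $E$ are constant. Thus $a(L_n)|_{C_c}\neq0$. The isogeny $E/\mu_q\to E/\mu_N$ has kernel $\mu_{N/q}$, so its dual is \'etale. Pullback on $H^1(\cO)$ is the differential of the dual isogeny, so $y|_{C_c}\neq0$. By Serre duality on the elliptic curve $C_c$, its contribution is nonzero. The lemma follows because $p\nmid m$.
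\end{proof}

\begin{theorem}\label{thm:chain}
For every $n\geq2$ and all $\kappa_2,\dots,\kappa_n\in\{1,p\}$, there exist a smooth projective $n$-fold $X$ liftable to $W(k)$, a chain of type $(\kappa_2,\dots,\kappa_n)$ on $X$, and a class $y\in H^1(X,\cO_X)$ such that
\[ c_1(L_2)\cdots c_1(L_n)\cdot y\cdot a(L_n)\neq0\quad\text{in }H^n(X,\Omega^n). \]
\end{theorem}

\begin{proof}
Take $X$, the chain and $y$ as above. We use Hodge cohomology with supports, for which we refer to~\cite{CR}.

For $i\geq2$, put $D_i=V_i\setminus W_i$. The bundle $L_i\otimes B_i^Q$, trivialized by $x_i$ outside $D_i$, has a local first Chern class $[D_i]\in H^1_{D_i}(V_i,\Omega^1)$. Since $p$ divides $Q$, the image of $[D_i]$ in $H^1(V_i,\Omega^1)$ is $c_1(L_i)$.

Let $Z_i=X\setminus(W_{i+1}\cup\dots\cup W_n)$. This set is closed in $X$ and contained in $V_i$. We have $Z_n=X$, $Z_{i-1}=Z_i\cap D_i$ and $Z_1=C$. Starting from $\theta_n=1$, define
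\[ \theta_{i-1}=\theta_i|_{V_i}\cdot[D_i]\in
H^{n-i+1}_{Z_{i-1}}(V_i,\Omega^{n-i+1})=H^{n-i+1}_{Z_{i-1}}(X,\Omega^{n-i+1}), \]
where the equality is excision. If the support is enlarged to $Z_i$, the class $\theta_{i-1}$ becomes $\theta_i\cdot c_1(L_i)$, again by excision. By induction, the image of $\theta_1$ in $H^{n-1}(X,\Omega^{n-1})$ is $c_1(L_2)\cdots c_1(L_n)$.

On the neighbourhood $V_1$ of $C$, the class $\theta_1$ is the product $[D_n]\cdots[D_2]$. By the transversality in Lemma~\ref{lem:curve}, this product is the fundamental class of $C$, up to a universal sign. Therefore
\[ \int_Xc_1(L_2)\cdots c_1(L_n)\cdot y\cdot a(L_n)=\pm\int_Cy\cdot a(L_n)\neq0. \]

To lift $X$, lift $E$ to an elliptic curve over $W(k)$. The connected part of its $N$-torsion has \'etale Cartier dual, so it is $\mu_N$. The toric varieties and the $\mu_N$-action on them are defined over $\ZZ$. Hence $\widetilde Y$ lifts to a smooth projective $W(k)$-scheme, and $\rho$ lifts as well. Lifting the coefficients of $\varphi$ gives a relative Cartier divisor with special fibre $X$. It is proper and flat with smooth special fibre, hence smooth.

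Finally, replace $X$ by a connected component on which the integral is nonzero. The chain restricts to this component, and the component lifts because $W(k)$ is henselian.
\end{proof}

It remains to deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:chain}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have already seen that the conditions are necessary. Let $r\geq2$ with $r\equiv1\pmod{p-1}$, and let $n=r+1+g$ with $g\geq0$. Apply Theorem~\ref{thm:chain} in dimension $r+1$ with the type~\eqref{eq:type}. On the resulting variety $X$, put
\[ a=a(L_{r+1}),\qquad\gamma=c_1(L_2)\cdots c_1(L_{r+1}). \]
By Proposition~\ref{prop:dr}, $a$ survives to page $r$ and $d_ra=\lambda\gamma$ with $\lambda\neq0$. By Lemma~\ref{lem:adams}, $y$ is a permanent cycle.

The $n$-fold $X\times E^g$ is smooth, projective and liftable to $W(k)$. Let $0\leq s\leq g+1$ and $1\leq t\leq g+1$. Choose $\epsilon\in\{0,1\}$ with $0\leq s-\epsilon\leq g$, and a nonzero class $\omega\in H^{s-\epsilon}(E^g,\Omega^{t-1})$. By Serre duality, there is a class $\omega'$ with $\omega\omega'\neq0$ in $H^g(E^g,\Omega^g)$. Both are permanent cycles, by Example~\ref{ex:abelian}. Hence the classes
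\[ u=y^\epsilon a\,\omega\in H^s(X\times E^g,\Omega^t),\qquad u'=y^{1-\epsilon}a\,\omega' \]
survive to page $r$, and in $E_r^{n,n}$ we have
\[ (d_ru)\cdot u'=\pm\lambda\,\gamma\,y\,a\,\omega\omega'. \]
The right-hand side is nonzero in $H^n(X\times E^g,\Omega^n)$ by Theorem~\ref{thm:chain}, and this group equals $E_r^{n,n}$ by Lemma~\ref{lem:top}. Therefore $d_r^{s,t}u\neq0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABM}
B.~Antieau, B.~Bhatt, and A.~Mathew,
\emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$},
Forum Math. Sigma \textbf{9} (2021), e49.

\bibitem{AV}
B.~Antieau and G.~Vezzosi,
\emph{A remark on the Hochschild--Kostant--Rosenberg theorem in characteristic $p$},
Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 1135--1145.

\bibitem{Atiyah}
M.~F. Atiyah,
\emph{Complex analytic connections in fibre bundles},
Trans. Amer. Math. Soc. \textbf{85} (1957), 181--207.

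\bibitem{BGT}
A.~J. Blumberg, D.~Gepner, and G.~Tabuada,
\emph{Uniqueness of the multiplicative cyclotomic trace},
Adv. Math. \textbf{260} (2014), 191--232.

\bibitem{CR}
A.~Chatzistamatiou and K.~R\"ulling,
\emph{Higher direct images of the structure sheaf in positive characteristic},
Algebra Number Theory \textbf{5} (2011), 693--775.

\bibitem{Cheng}
K.~Cheng,
\emph{The Hodge-to-de Rham spectral sequence can be arbitrarily non-degenerate in positive characteristic},
arXiv:2610.35243.

\bibitem{CLS}
D.~A. Cox, J.~B. Little, and H.~K. Schenck,
\emph{Toric varieties},
Graduate Studies in Mathematics, vol.~124, Amer. Math. Soc., 2011.

\bibitem{HKR}
G.~Hochschild, B.~Kostant, and A.~Rosenberg,
\emph{Differential forms on regular affine algebras},
Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem{Igusa}
J.~Igusa,
\emph{On some problems in abstract algebraic geometry},
Proc. Nat. Acad. Sci. U.S.A. \textbf{41} (1955), 964--967.

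\bibitem{Keller}
B.~Keller,
\emph{On the cyclic homology of ringed spaces and schemes},
Doc. Math. \textbf{3} (1998), 231--259.

\bibitem{Loday}
J.-L. Loday,
\emph{Cyclic homology},
Grundlehren der mathematischen Wissenschaften, vol.~301, Springer, 1992.

\bibitem{Mundinger}
J.~Mundinger,
\emph{On the differentials of the Hochschild--Kostant--Rosenberg spectral sequence},
arXiv:2410.01894.

\bibitem{Serre}
J.-P. Serre,
\emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$},
Symposium internacional de topolog\'{\i}a algebraica, Mexico City, 1958, 24--53.

\bibitem{Yekutieli}
A.~Yekutieli,
\emph{The continuous Hochschild cochain complex of a scheme},
Canad. J. Math. \textbf{54} (2002), 1319--1337.

\end{thebibliography}

\end{document}
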